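# Full abstraction fails for the cone models of continuous probabilistic PCF: the exact thresholds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Probabilistic coherence spaces are fully abstract for discrete probabilistic PCF. It has been open whether their continuous extensions, measurable cones and integrable cones, are fully abstract for PCF with real-valued sampling. We show that they are not, even when contexts may use every Borel function as a primitive. In that language, the stable models are fully abstract exactly at the types of order at most 1, and the analytic model exactly at the types of order at most 2. Full abstraction also fails for call-by-push-value.

## 1. Introduction

### Previous results

Probabilistic coherence spaces are equationally fully abstract for discrete probabilistic PCF (Ehrhard, Pagani and Tasson [1]) and for discrete probabilistic call-by-push-value (Ehrhard and Tasson [2]). Three cartesian closed categories extend this semantics to continuous distributions:

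- $\mathbf{Cstab_m}$, the measurable cones and stable measurable maps of Ehrhard, Pagani and Tasson [3], which they proved adequate for the continuous language PPCF;
- $\mathbf{SCones}$, the integrable cones and stable measurable maps of Ehrhard and Geoffroy [4];
- $\mathbf{ACones}$, the integrable cones and analytic maps, also from [4].

Crubillé [5] proved that $\mathbf{Cstab_m}$ is fully abstract for the *discrete* language. Barthe, Crubillé, Dal Lago and Gavazzo [7] characterised contextual equivalence by bisimilarity in a calculus whose primitives are continuous. In May 2026, Crubillé [6, §4] described continuous counterparts of [1, 2] as the long-term hope behind the cone models, and as "still an open problem".

### New results

Let $R$ be the type of reals. Put $\operatorname{ord}R=0$ and $\operatorname{ord}(A\to B)=\max(\operatorname{ord}A+1,\operatorname{ord}B)$. Put $T_0=R$ and $T_{k+1}=T_k\to R$. A model is *fully abstract at $A$* if closed terms of type $A$ are contextually equivalent exactly when their denotations are equal.

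**Theorem 1.** Let PPCF have all Borel functions as primitives.

1. $\mathbf{Cstab_m}$ and $\mathbf{SCones}$ are fully abstract at $A$ if and only if $\operatorname{ord}A\le1$.
2. $\mathbf{ACones}$ is fully abstract at $A$ if and only if $\operatorname{ord}A\le2$.

At every type above the threshold, some term is contextually equivalent to the divergent term $\Omega$ and has a denotation of norm $1$.

**Theorem 2.** The term
$$\lambda u^{T_3}.\ \mathsf{let}\ r=\mathsf{sample}\ \mathsf{in}\ \mathsf{ifz}\big(u\,(\lambda f^{T_1}.\,\mathsf{let}\ z=f\,r\ \mathsf{in}\ 0)=r,\ \Omega,\ 0\big)$$
is contextually equivalent to $\Omega$, and its denotation has norm $1$ in all three models. Hence full abstraction fails for every set of Borel primitives that contains the equality test.

**Theorem 3.** The integrable cone semantics of call-by-push-value with real sampling and Borel primitives is not fully abstract, for either the stable or the analytic exponential.

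### Method and credit

Our first construction shares its integral pairing with Hamano's continuous form of the duality of probabilistic coherence spaces [8]. He pairs a measurable function with a measure by $\langle h\mid\mu\rangle=\int h\,d\mu$. Under this pairing, every additive functional on nonnegative measurable functions that preserves monotone limits is a measure. His exponential then treats nonlinear functionals through measures on finite multisets.

We use this standard pairing to construct an element that no program defines. From a second-order functional we extract the one-point part of the associated measure. This reveals the real number that the functional passes to its argument. With countable data, a context can guess that value with positive probability. With continuous data it cannot. This gives Theorem 2, and two finer constructions lower the order to the thresholds. For the positive part of Theorem 1, we represent first-order analytic maps by kernels on finite tuples, a form that resembles Hamano's exponential.

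Several other ideas are borrowed:

- Random reals serve as private names in Sabok, Staton, Stein and Wolman [9].
- Hiding a secret in the coefficients of a polynomial is due to Shamir [10].
- Derivatives of stable maps are studied in [5], following McMillan.
- The non-atomic part of a measure is an example of a non-integrable linear map in [4].
- A strict function is compared with a constant one in [1], to refute *inequational* full abstraction.

## 2. The language and the models

### PPCF

We use the language of [3]. Its types are $A::=R\mid A\to B$, and its terms are
$$x,\quad\lambda x.M,\quad MN,\quad \mathsf YM,\quad a,\quad f(M_1,\dots,M_n),\quad\mathsf{ifz}(L,M,N),\quad\mathsf{sample},\quad\mathsf{let}\ x=M\ \mathsf{in}\ N.$$
Here $a\in\mathbb R$, and $f:\mathbb R^n\to\mathbb R$ is Borel. The last five forms and their immediate subterms have type $R$. The test $=$ returns $1$ on equal arguments and $0$ otherwise. We put $\Omega=\mathsf Y(\lambda x.x)$.

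In [3] the primitives come from an arbitrary countable set. Each term uses only finitely many, so the results of [3] apply to our terms.

The evaluation contexts are
$$E::=[\,]\mid EM\mid\mathsf{ifz}(E,M,N)\mid\mathsf{let}\ x=E\ \mathsf{in}\ N\mid f(a_1,\dots,a_{i-1},E,M_{i+1},\dots,M_n).$$
The reduction rules are as follows.

- $(\lambda x.M)N\to M[N/x]$ and $\mathsf YM\to M(\mathsf YM)$.
- $\mathsf{let}\ x=a\ \mathsf{in}\ N\to N[a/x]$.
- A primitive applied to numerals reduces to its value.
- $\mathsf{ifz}(a,M,N)$ reduces to $M$ if $a=0$, and to $N$ otherwise.
- $\mathsf{sample}$ reduces to the next entry of a *tape* $\omega\in[0,1]^{\mathbb N}$.

Tape entries are independent and have the uniform law $\mathrm{Leb}$ on $[0,1]$. The $n$-th term of a run is a Borel function of the tape.

For closed $M:R$, let $\operatorname{Eval}(M)$ be the subprobability law of the result. Closed terms $M,N:A$ are *contextually equivalent*, written $M\simeq N$, if $\operatorname{Eval}(C[M])=\operatorname{Eval}(C[N])$ for every closed context $C$ of type $R$.

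### Cones

We recall what we need from [3, 4].

A cone $C$ is a cancellative normed $\mathbb R_+$-semimodule. It is ordered by $x\le y$ iff $y=x+z$ for some $z\in C$. Increasing sequences in its unit ball $\mathcal BC$ have suprema in $\mathcal BC$. A monotone map that preserves these suprema is *$\omega$-continuous*.

Each cone in the models has a class of bounded measurable *paths* $X\to C$, which includes the constant maps. The spaces $X$ are the $\mathbb R^n$ in [3]. For [4] we take standard Borel spaces, as in [6]. In an integrable cone, paths can be integrated against finite measures.

The ground type denotes the cone $\mathcal M$ of finite Borel measures on $\mathbb R$, normed by total mass. Its paths are the bounded kernels, and its integrals are computed setwise.

We use the following terminology.

- A multilinear map is *measurable* if it is bounded on the unit balls, is $\omega$-continuous in each argument, and sends paths to paths.
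- It is *integrable* if, in addition, it commutes with integrals in each argument separately.
- A map $f:\mathcal BC\to D$ is *stable* if it is bounded, is $\omega$-continuous, sends paths to paths, and is totally monotone. For $D=\mathcal M$, total monotonicity means
$$\sum_{I\subseteq\{1,\dots,n\}}(-1)^{n-|I|}f\Big(x+\sum_{i\in I}x_i\Big)\ge0\qquad\text{whenever }x+\sum_{i=1}^n x_i\in\mathcal BC.$$
- A map $f:\mathcal BC\to D$ is *analytic* if it is bounded and $f(x)=\sum_{d\ge0}f_d(x,\dots,x)$, with each $f_d$ symmetric, $d$-linear and integrable.

Measurable linear maps are stable, and so are analytic maps.

The cone $[\![A\to B]\!]$ consists of all stable maps $\mathcal B[\![A]\!]\to[\![B]\!]$ in $\mathbf{Cstab_m}$ and $\mathbf{SCones}$, which we call the *stable models*. It consists of all analytic maps in $\mathbf{ACones}$. In all three models the following hold.

**(F1)** Function cones carry the supremum norm. Their sums, scalar multiples, suprema of bounded increasing sequences and, in [4], integrals are computed pointwise.

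**(F2)** If $(F_s)$ is a path in $[\![A\to R]\!]$ and $\gamma$ is a path in $\mathcal B[\![A]\!]$, then $(s,t)\mapsto F_s(\gamma(t))$ is a kernel.

**(F3)** Products have the componentwise structure and the maximum norm. Evaluation and currying are the usual operations on functions.

Environments $\rho$ take values in unit balls. The $\lambda$-calculus is interpreted as usual, and
$$\begin{aligned}
[\![a]\!]\rho&=\delta_a,\qquad[\![\mathsf{sample}]\!]\rho=\mathrm{Leb},\qquad[\![\mathsf YM]\!]\rho=\sup_n([\![M]\!]\rho)^n(0),\\
[\![f(M_1,\dots,M_n)]\!]\rho&=f_*([\![M_1]\!]\rho\otimes\dots\otimes[\![M_n]\!]\rho),\\
[\![\mathsf{ifz}(L,M,N)]\!]\rho&=[\![L]\!]\rho(\{0\})\cdot[\![M]\!]\rho+[\![L]\!]\rho(\mathbb R\setminus\{0\})\cdot[\![N]\!]\rho,\\
[\![\mathsf{let}\ x=M\ \mathsf{in}\ N]\!]\rho&=\int[\![N]\!]\rho[x\mapsto\delta_a]\ \ [\![M]\!]\rho(da).
\end{aligned}$$
The adequacy theorem of [3] states that $[\![M]\!]=\operatorname{Eval}(M)$ in $\mathbf{Cstab_m}$ for every closed $M:R$.

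## 3. A guessing game

We first record a standard consequence of adequacy. Part (b) is a context lemma in the style of Milner [11].

**Lemma 4.**

(a) In each of the three models, $[\![M]\!]=\operatorname{Eval}(M)$ for closed $M:R$. Hence closed terms with equal denotations are contextually equivalent.

(b) Let $M,N:A$ be closed. Suppose $\operatorname{Eval}(M\vec P)\le\operatorname{Eval}(N\vec P)$ for every full list $\vec P$ of closed arguments. Then $\operatorname{Eval}(C[M])\le\operatorname{Eval}(C[N])$ for every closed context $C$ of type $R$.

*Proof.* Let $[\![\cdot]\!]$ and $[\![\cdot]\!]'$ be two of the models, possibly the same. Relate $x\in\mathcal B[\![A]\!]$ to closed terms $M:A$ by
$$x\lhd_RM\iff x\le[\![M]\!]',\qquad x\lhd_{A\to B}M\iff x(y)\lhd_BMP\ \text{ whenever }y\lhd_AP.$$
By induction on types, the set $\{x:x\lhd M\}$ contains $0$, is closed under suprema of increasing sequences, and depends only on $[\![M]\!]'$.

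By induction on terms, $[\![M]\!]\rho\lhd M\theta$ whenever $\rho(x)\lhd\theta(x)$ for all free variables $x$. Variables, constants and application are immediate. Abstraction uses the validity of $\beta$-reduction in $[\![\cdot]\!]'$. Recursion uses $[\![\mathsf YP]\!]'=[\![P(\mathsf YP)]\!]'$ and the closure properties above. The other constructs use the monotonicity of their defining formulas, together with $\delta_a\lhd a$ in the case of $\mathsf{let}$.

Thus $[\![M]\!]\le[\![M]\!]'$ for closed $M:R$. Symmetry and adequacy of $\mathbf{Cstab_m}$ give (a).

For (b), take the two models equal. We have $[\![M]\!]\lhd M$, so the hypothesis and (a) give $[\![M]\!]\lhd N$. Let $Q=\lambda z.C[z]$ with $z$ fresh. Since $[\![Q]\!]\lhd Q$,
$$[\![C[M]]\!]=[\![Q]\!]([\![M]\!])\le[\![QN]\!]=[\![C[N]]\!].\qquad\square$$

For a term $r:R\vdash V:A$, define
$$\mathsf{Guess}(V)=\lambda u^{A\to R}.\ \mathsf{let}\ r=\mathsf{sample}\ \mathsf{in}\ \mathsf{ifz}(uV=r,\ \Omega,\ 0).$$
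This term draws a secret $r$, gives $u$ the hint $V$, and terminates only if $u$ returns the secret. Write $v_r$ for the denotation of $V$ when its free variable denotes $\delta_r$. The semantic equations give
$$[\![\mathsf{Guess}(V)]\!](u)=\Big(\int_0^1u(v_r)(\{r\})\,dr\Big)\,\delta_0.\tag{1}$$

Call $D\in\mathcal B[\![A\to R]\!]$ a *decoder* for $V$ if $D(v_r)=\delta_r$ for all $r$. By (1), if a decoder exists then $[\![\mathsf{Guess}(V)]\!]$ has norm $1$. We shall find hints that have decoders although $\mathsf{Guess}(V)\simeq\Omega$.

## 4. Proof of Theorem 2

The term in Theorem 2 is $\mathsf{Guess}(V_2)$, where
$$V_2=\lambda f^{T_1}.\ \mathsf{let}\ z=f\,r\ \mathsf{in}\ 0\ :\ T_2.$$

### No program finds the secret

Let $K=\lambda f^{T_1}.0$. For every real $a$ and closed $P:T_1$,
$$\operatorname{Eval}(V_2[a/r]\,P)\le\delta_0=\operatorname{Eval}(KP).$$
Fix a closed $Q:T_3$ and put $\nu=\operatorname{Eval}(QK)$. By Lemma 4(b), $\operatorname{Eval}(Q\,V_2[a/r])\le\nu$ for every $a$. The finite measure $\nu$ has only countably many atoms. So (1) and Lemma 4(a) give
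$$\operatorname{Eval}(\mathsf{Guess}(V_2)\,Q)(\mathbb R)\le\int_0^1\nu(\{a\})\,da=0.$$
Applying Lemma 4(b) in both directions yields $\mathsf{Guess}(V_2)\simeq\Omega$.

### Each model contains a decoder

For Borel $h:\mathbb R\to[0,1]$, define
$$\hat h(\mu)=\langle h\mid\mu\rangle\,\delta_0.$$
This is an integrable linear map of norm at most $1$, so $\hat h\in\mathcal B[\![T_1]\!]$ in each model. The assignment $h\mapsto\hat h$ is additive. By monotone convergence and (F1), it preserves suprema of increasing sequences.

For $F\in[\![T_2]\!]$, put $\varphi_F(h)=F(\hat h)(\mathbb R)$. For $h+k\le1$, put
$$\Delta(h,k)=\varphi_F(h+k)-\varphi_F(h)-\varphi_F(k)+\varphi_F(0).$$
Total monotonicity gives $0\le\Delta(h,k)\le\|F\|$. The quantity $\Delta(h+h',k)-\Delta(h,k)-\Delta(h',k)$ is a third difference of $\varphi_F$ at $0$, so it is nonnegative too. By symmetry, $\Delta(h,k)\ge4\Delta(h/2,k/2)$. Therefore
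$$0\le\Delta(2^{-n}h,2^{-n}k)\le4^{-n}\|F\|.\tag{2}$$

Define
$$L_n(F,h)=2^n\big(\varphi_F(2^{-n}h)-\varphi_F(0)\big)\ge0.$$
Then $L_0(F,h)\le\|F\|$. Applying (2) to the pair $(h/2,h/2)$ gives
$$0\le L_n(F,h)-L_{n+1}(F,h)=2^n\Delta(2^{-n-1}h,2^{-n-1}h)\le2^{-n}\|F\|.$$
Hence $L_n(F,h)$ decreases to a limit $L(F,h)\in[0,\|F\|]$, and
$$|L_n(F,h)-L(F,h)|\le2^{1-n}\|F\|.\tag{3}$$

By (2) again, for $h+k\le1$,
$$0\le L_n(F,h+k)-L_n(F,h)-L_n(F,k)\le2^{-n}\|F\|.$$
So $L(F,\cdot)$ is additive. If $h_j\uparrow h$, then $L_n(F,h_j)\to L_n(F,h)$ for each $n$, because $F$ is $\omega$-continuous. The uniform bound (3) gives $L(F,h_j)\to L(F,h)$. It follows that
$$D_2(F)(B)=L(F,1_B)$$
defines a measure $D_2(F)$ of mass at most $\|F\|$.

Now fix $h$. By (F1) and (F2), each $L_n(\cdot,h)$ is linear, converges along bounded increasing sequences to its value at the supremum, and is Borel along paths. In the integrable models it also commutes with integrals. By (3), all these properties pass to $L(\cdot,h)$. Thus $D_2$ is a measurable linear map of norm at most $1$, and it is integrable in the models of [4]. So $D_2\in\mathcal B[\![T_3]\!]$ in each model.

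Finally, $v_r(f)=f(\delta_r)(\mathbb R)\,\delta_0$. Hence $\varphi_{v_r}(h)=h(r)$, so $L(v_r,h)=h(r)$ and $D_2(v_r)=\delta_r$. Thus $D_2$ is a decoder. Restricting the primitives only removes contexts, so the last assertion of Theorem 2 follows as well. $\square$

## 5. A secret that finitely many queries cannot reveal

Any two non-atomic probability measures on standard Borel spaces are related by a Borel isomorphism [12, Theorem 17.41]. Choose a Borel isomorphism $c:\mathbb R\to[0,1]^{\mathbb N}$ that sends $\mathrm{Leb}$ to the product uniform measure. Choose also a Borel isomorphism $\pi:\mathbb R^2\to\mathbb R$. Define
$$p_r(x)=\sum_{n\ge0}c_n(r)\frac{x^n}{n!},\qquad g(r,x)=\pi(x,p_r(x)).$$
The function $g$ is Borel, and the $p_r$ are pairwise distinct entire functions. This gives:

**(G)** If $g(r,x)=g(s,x')$, then $x=x'$. If $r\ne s$, then $g(r,x)=g(s,x)$ for only finitely many $x\in[0,1]$.

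A *query procedure* chooses each query, and its final output, as a function of the previous answers. We assume no regularity of these functions.

**Lemma 5.** Let $S\subseteq[0,1]$ be Borel and let $n\in\mathbb N$. Suppose one procedure, for every $r\in S$, outputs $r$ after at most $n$ queries to $g(r,\cdot)$. Then $\mathrm{Leb}(S)=0$.

*Proof.* We first prove a finite-dimensional claim. Let $W$ be a real affine space of finite dimension greater than $n$. If a procedure identifies every point of a Borel set $Z\subseteq W$ by querying at most $n$ affine functionals, then $Z$ is Lebesgue null.

Use induction on $n$. If the procedure makes no query, then $Z$ has at most one point and is null. Otherwise its first query is a fixed affine functional $\ell$. If $\ell$ is constant, omit it and use the induction hypothesis. If not, each slice $Z\cap\{\ell=y\}$ lies in an affine space of dimension greater than $n-1$, and its points are identified by at most $n-1$ further queries. Every slice is therefore null, and Fubini's theorem proves the claim.

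Now consider the Borel set $c(S)$, and fix all coordinates of index greater than $n$. The resulting section is a Borel subset of $\mathbb R^{n+1}$. On it, a query to $g(r,\cdot)$ amounts to the value of an affine functional of $(c_0,\dots,c_n)$, and the output $r$ determines these coordinates. By the claim, every section is null. So $c(S)$ is null, and hence so is $S$. $\square$

Define two further hints:
$$V_0=g(r,\mathsf{sample}):T_0,\qquad V_1=\lambda x.\,g(r,x):T_1.$$

**Proposition 6.** $\mathsf{Guess}(V_i)\simeq\Omega$ for $i=0,1$.

*Proof.* Let $M=\mathsf{Guess}(V_i)$. Let $M'$ be the same term with its final branch $0$ replaced by $\Omega$. Since $[\![M']\!]=0$, we have $M'\simeq\Omega$. We show $M\simeq M'$.

Fix a context $C$. Mark the equality test in $M$ and $M'$, and let copies inherit the mark. Label each sampled numeral with its position on the tape. On a common tape, the runs of $C[M]$ and $C[M']$ agree step by step, apart from the unevaluated final branches, until a marked test returns $1$. It suffices to show that this event has probability zero.

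The second operand of an executed marked test was drawn by a copy of $\mathsf{let}\ r=\mathsf{sample}$ from $M$. Let $E_{j,n}$ be the Borel set of tapes on which the first successful marked test occurs at step $n$, with second operand labelled $j$. Fix all tape entries except $\omega_j$, and let $S$ be the set of values $r$ of $\omega_j$ for which the tape lies in $E_{j,n}$.

For $r\in S$, simulate the run with a formal symbol $\star$ in place of the numeral $\omega_j$. After the corresponding $\mathsf{let}$ is reduced, $\star$ occurs only in two positions:

- as the first operand of a subterm $g(\star,P)$;
- as the second operand of a marked test $P=\star$.

Reduction preserves this invariant. Indeed, no rule takes an operand out of a primitive application, except the rule that evaluates the primitive.

So only two kinds of step depend on the value of $\star$. A step evaluating $g(\star,x)$ is simulated by one query to $g(r,\cdot)$. A marked test before step $n$ returns $0$, by the definition of $E_{j,n}$. At step $n$ the redex is $y=\star$ with $y=r$, and we output $y$.

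This procedure identifies every $r\in S$ with at most $n$ queries. By Lemma 5, $S$ is null. By Fubini's theorem, $E_{j,n}$ is null, and so is the union over all $j$ and $n$. $\square$

## 6. Decoders for $V_0$ and $V_1$

A sum of nonnegative numbers over $r\in\mathbb R$ means the supremum of its finite subsums.

**Lemma 7.** Let $X$ be standard Borel and let $w:X\times\mathbb R\to[0,\infty)$ be Borel, with $\sup_s\sum_rw(s,r)<\infty$. Then $s\mapsto\sum_rw(s,r)\delta_r$ is a bounded kernel.

*Proof.* The Borel set $\{w>0\}$ has countable sections over $X$. By the Lusin–Novikov theorem [12, Theorem 18.10], it is a countable disjoint union of graphs of Borel maps $r_j:X_j\to\mathbb R$, with each $X_j\subseteq X$ Borel. For Borel $B$,
$$\sum_{r\in B}w(s,r)=\sum_{j:\ s\in X_j}1_B(r_j(s))\,w(s,r_j(s)),$$
which is Borel in $s$. $\square$

We also use the standard fact that integrating a nonnegative, jointly Borel function against a bounded kernel gives a function that is jointly Borel in all parameters.

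**Proposition 8.** In both stable models, $V_0$ has a decoder.

*Proof.* Let $\Gamma_r=\{g(r,x):x\in[0,1]\}$. The relation $y\in\Gamma_r$ is Borel in $(r,y)$: writing $\pi^{-1}(y)=(x,z)$, it says that $x\in[0,1]$ and $z=p_r(x)$.

Let $\mu^{\mathrm c}$ be the non-atomic part of $\mu\in\mathcal M$, and define
$$D_0(\mu)=\sum_r\mu^{\mathrm c}(\Gamma_r)\,\delta_r.$$
By (G), distinct sets $\Gamma_r$ meet in finite sets, which are $\mu^{\mathrm c}$-null. Hence $\|D_0(\mu)\|\le\|\mu\|$.

The map $D_0$ is linear, since $\mu\mapsto\mu^{\mathrm c}$ is. If $\mu_n\uparrow\mu$, then $\|D_0(\mu)-D_0(\mu_n)\|\le\|\mu-\mu_n\|\to0$. So $D_0$ is $\omega$-continuous.

For a bounded kernel $(\mu_s)$, the function $(s,y)\mapsto\mu_s(\{y\})$ is Borel. Hence so is
$$(s,r)\longmapsto\mu_s^{\mathrm c}(\Gamma_r)=\int1[y\in\Gamma_r]\ 1[\mu_s(\{y\})=0]\ \mu_s(dy).$$
By Lemma 7, $D_0$ sends paths to paths. Thus $D_0\in\mathcal B[\![T_1]\!]$.

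The measure $v_r$ is the image of $\mathrm{Leb}$ under the injection $g(r,\cdot)$. It is a non-atomic probability measure carried by $\Gamma_r$. By (G), $v_r(\Gamma_s)=0$ for $s\ne r$. Therefore $D_0(v_r)=\delta_r$. $\square$

The map $D_0$ vanishes on Dirac measures, so it does not commute with integrals. In the analytic model we use instead a bilinear map. Each of its arguments selects countably many candidate secrets, which the other argument then tests.

**Proposition 9.** In $\mathbf{ACones}$, $V_1$ has a decoder that is a homogeneous polynomial of degree two.

*Proof.* For $f\in[\![T_1]\!]$, define the Borel function
$$a_f(r,x)=f(\delta_x)(\{g(r,x)\})\in[0,\|f\|].$$
Let $J\subseteq\mathbb R$ be finite. By (G), for almost every $x\in[0,1]$ the points $g(r,x)$ with $r\in J$ are distinct. For those $x$ we have $\sum_{r\in J}a_f(r,x)\le\|f\|$. Integrating and taking the supremum over $J$ gives
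$$\sum_r\int_0^1a_f(r,x)\,dx\le\|f\|.\tag{4}$$
In particular, the set $I_f=\{r:\int_0^1a_f(r,x)\,dx>0\}$ is countable.

Define
$$\beta(f,f')=\sum_r\Big(\int_0^1a_f(r,x)\,a_{f'}(r,x)\,dx\Big)\delta_r.$$
This map is symmetric and bilinear. By (4), $\|\beta(f,f')\|\le\|f\|\,\|f'\|$.

*Paths.* If $(f_s)$ is a path, then $(s,x)\mapsto f_s(\delta_x)$ is a kernel by (F2). So $a_{f_s}(r,x)$ is Borel in $(s,r,x)$. For two paths $(f_s)$ and $(f'_s)$, Lemma 7 now shows that $s\mapsto\beta(f_s,f'_s)$ is a bounded kernel.

*Continuity and integrability.* Fix $f'$. For every $f$ and every Borel $B$,
$$\beta(f,f')(B)=\sum_{r\in B\cap I_{f'}}\int_0^1a_f(r,x)\,a_{f'}(r,x)\,dx.\tag{5}$$
The index set is countable and does not depend on $f$.

If $f_n\uparrow f$, then $a_{f_n}\uparrow a_f$ pointwise by (F1). Monotone convergence in (5) gives $\omega$-continuity. If $f=\int f_s\,\nu(ds)$, then $a_f=\int a_{f_s}\,\nu(ds)$ pointwise by (F1). Tonelli's theorem in (5) gives
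$$\beta(f,f')=\int\beta(f_s,f')\,\nu(ds).$$
By symmetry the same holds in the second argument.

So $\beta$ is an integrable bilinear map, and $D_1(f)=\beta(f,f)$ is analytic of norm at most $1$.

Finally, $v_r(\delta_x)=\delta_{g(r,x)}$, so $a_{v_r}(s,x)=1[g(s,x)=g(r,x)]$. This is identically $1$ when $s=r$. By (G), it is almost everywhere $0$ when $s\ne r$. Hence $D_1(v_r)=\delta_r$. $\square$

## 7. Proof of Theorem 1

### Failure above the thresholds

By Propositions 6, 8 and 9, there is a term $M\simeq\Omega$ whose denotation has norm $1$. It is $\mathsf{Guess}(V_0):T_2$ in the stable models and $\mathsf{Guess}(V_1):T_3$ in the analytic model. It remains to move these terms to other types.

Let $A=A_1\to\dots\to A_n\to R$ have order at least $k$. We construct closed terms $e:T_k\to A$ and $p:A\to T_k$ with $p(e\,z)=_{\beta\eta}z$. For $k=0$, take
$$e=\lambda z\,\vec y.\,z,\qquad p=\lambda G.\,G\,\Omega\cdots\Omega.$$
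For $k>0$, some $A_i$ has order at least $k-1$. Let $e',p'$ be the terms obtained for $T_{k-1}$ and $A_i$ by induction, and take
$$e=\lambda F\,\vec y.\,F(p'y_i),\qquad p=\lambda G\,z.\,G\,\Omega\cdots(e'z)\cdots\Omega,$$
with $e'z$ in position $i$.

In both cases $[\![e\,\Omega]\!]=0$, so $eM\simeq e\,\Omega\simeq\Omega$. Also $[\![p(eM)]\!]=[\![M]\!]$, and $p$ merely evaluates its argument at points of the unit balls. Hence $[\![eM]\!]$ has norm $1$.

### Definable kernels

Let $K$ be a subprobability kernel from $\mathbb R^d$ to $\mathbb R$. When $0<s<K(\vec x,\mathbb R)$, put
$$b(\vec x,s)=0,\qquad q(\vec x,s)=\inf\{y:K(\vec x,(-\infty,y])\ge s\}.$$
Elsewhere put $b=1$ and $q=0$. Both functions are Borel. For $i_1,\dots,i_d\in\{1,\dots,k\}$, the term
$$\lambda m_1\dots m_k.\ \mathsf{let}\ x_1=m_{i_1}\ \mathsf{in}\cdots\mathsf{let}\ x_d=m_{i_d}\ \mathsf{in}\ \mathsf{let}\ s=\mathsf{sample}\ \mathsf{in}\ \mathsf{ifz}(b(\vec x,s),q(\vec x,s),\Omega)$$
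denotes the map
$$(\mu_1,\dots,\mu_k)\longmapsto\int K(\vec x,\cdot)\,\mu_{i_1}(dx_1)\cdots\mu_{i_d}(dx_d).\tag{6}$$
Finite averages of definable maps are definable, using one more sample.

### Full abstraction at order at most 1

Equal denotations imply contextual equivalence by Lemma 4(a), so only the converse is at issue.

The case $d=k=0$ of (6) shows that every element of $\mathcal{BM}$ is definable. Suppose $M\simeq N$ at a type $R\to\dots\to R\to R$. By Lemma 4(a), the two denotations agree on all definable arguments, hence on all arguments. This applies to all three models.

### Full abstraction at order 2 in $\mathbf{ACones}$

Let $A'$ have order at most $1$, with $k$ arguments, and let $f\in\mathcal B[\![A']\!]$. By (F3), we may view $f$ as an analytic map on $\mathcal B(\mathcal M^k)$. Write
$$f(\vec\mu)=\sum_df_d(\vec\mu,\dots,\vec\mu),$$
and let $f^{(j)}$ be the sum over $d\le j$. Successive differences are analytic, so $f^{(j)}\uparrow f$ in the cone order.

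*For each $j$, the element $t f^{(j)}$ is definable for all sufficiently small $t\ge0$.*

To prove this, let $\iota_i:\mathcal M\to\mathcal M^k$ be the coordinate injections. Then
$$\vec\mu=\sum_i\int\iota_i\delta_x\ \mu_i(dx).$$
Since $f_d$ is multilinear and integrable, $f_d(\vec\mu,\dots,\vec\mu)$ is a finite sum of maps of the form (6), with the bounded kernels
$$K(\vec x,\cdot)=f_d(\iota_{i_1}\delta_{x_1},\dots,\iota_{i_d}\delta_{x_d}).$$
Thus $f^{(j)}$ is a sum of $\ell\ge1$ such maps, whose kernels have mass at most some $\kappa>0$. For $t\le1/(\ell\kappa)$, the map $tf^{(j)}$ is the average of $\ell$ maps (6) with subprobability kernels $\ell tK$. It is therefore definable.

Now let $M\simeq N$ have type $A_1\to\dots\to A_n\to R$, where every $A_i$ has order at most $1$. Take arguments $u_i\in\mathcal B[\![A_i]\!]$, a Borel set $B$, and $j\in\mathbb N$. The uncurried denotations are analytic. So
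$$t\mapsto[\![M]\!](tu_1^{(j)},\dots,tu_n^{(j)})(B)\qquad\text{and}\qquad t\mapsto[\![N]\!](tu_1^{(j)},\dots,tu_n^{(j)})(B)$$
are sums of power series on all of $[0,1]$.

For small $t$ the arguments are definable, so the two functions agree by Lemma 4(a). The series therefore have the same coefficients, and they agree at $t=1$. Letting $j\to\infty$ and using $\omega$-continuity gives
$$[\![M]\!](\vec u)(B)=[\![N]\!](\vec u)(B).$$
Hence $[\![M]\!]=[\![N]\!]$. This completes the proof of Theorem 1. $\square$

In particular, the stable and analytic models validate different equations between programs. The term $\mathsf{Guess}(V_0)$ denotes $0$ in $\mathbf{ACones}$ and has norm $1$ in both stable models.

## 8. Proof of Theorem 3

The calculus of [2] has thunk types $!\sigma$ and function types $\phi\multimap\sigma$, where $\phi$ is a value type. Its rules include $(\lambda x.M)V\to M[V/x]$ for values $V$, and $\mathsf{der}(M^!)\to M$. It also has products, sums and recursion.

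Add $R$ as a value type, with numerals as values. Add $\mathsf{sample}$, the Borel primitives and $\mathsf{ifz}$, with the rules of Section 2. Interpret this language by the scheme of [2] in integrable cones, using either exponential of [4]. We need two facts from [4]:

- The coalgebra structure on $\mathcal M$ sends $\delta_r$ to its promotion $\delta_r^{\,!}$.
- Every stable, respectively analytic, map $D$ of norm at most $1$ has the form $D(x)=d(x^!)$ for a linear morphism $d$ out of the corresponding exponential.

Consider
$$M=\lambda u^{\,!(!(R\multimap R)\multimap R)}.\ \Big(\lambda r^R.\ \mathsf{ifz}\big((\mathsf{der}\,u)\,(\lambda x^R.\,g(r,x))^!=r,\ \Omega,\ 0\big)\Big)\ \mathsf{sample}.$$
Let $M'$ be the same term with $0$ replaced by $\Omega$.

The proof that $M\simeq M'$ in Proposition 6 applies here, with the $\beta$-step for $r$ in place of the $\mathsf{let}$ step. After that step, the secret occurs only as the first operand of $g$ or the second operand of the marked test. None of the additional rules inspects a real numeral or takes an operand out of a primitive application. So the invariant and the query simulation are unchanged.

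Clearly $[\![M']\!]=0$. The cone $\mathcal M\multimap\mathcal M$ of integrable linear maps also satisfies (F1) and (F2). So the proof of Proposition 9 defines an analytic, hence stable, map $D_1$ on its unit ball. For either exponential, choose $d$ with $d(f^!)=D_1(f)$.

When $r$ denotes $\delta_r$, the thunk in $M$ denotes $v_r^{\,!}$, where $v_r$ is pushforward along $g(r,\cdot)$. Therefore
$$[\![M]\!](d^{\,!})=\Big(\int_0^1D_1(v_r)(\{r\})\,dr\Big)\delta_0=\delta_0\ne0.$$
So $M\simeq M'$ but $[\![M]\!]\ne[\![M']\!]$. $\square$
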